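\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newcommand{\Ks}{\mathcal K_s}
\newcommand{\Cu}{C_{\rm u}}

\title{Optimal Delivery from Uncoded Caches over Erasure Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A server with $N$ files serves $K$ receivers over a packet erasure broadcast channel (BC). The weak receivers have caches of equal size, and the strong receivers have none. A joint cache-channel code is proposed for arbitrary erasure probabilities, which includes and improves the successive cache-channel coding scheme of Amiri and G\"und\"uz. When the weak receivers have a common erasure probability, a matching converse is proved under uncoded placement, for every cache size and arbitrary strong receivers. When all erasure probabilities are arbitrary, the optimal trade-off is found in closed form for cache sizes above an explicit threshold. Above this threshold, coding within files brings no gain, and linear coding across files gains at most a factor $N/(N-K+1)$. For an error-free link, the same converse shows that the Maddah-Ali--Niesen scheme is asymptotically optimal among all linear placements as $N$ grows, for any number of users.
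\end{abstract}

\section{Introduction}
Receiver caches allow a network to move part of its traffic to off-peak hours. They are filled in a \emph{placement phase}, before the demands are known, and are used in the \emph{delivery phase} to make one transmission serve several receivers. Maddah-Ali and Niesen (MAN) \cite{MAN} introduced this idea for an error-free link. With at least as many files as users, their scheme is optimal under uncoded placement \cite{WTP,YMAexact}. For unrestricted placement and a large library, it is optimal within a factor of $2$, and exactly optimal for at most five users and on part of the memory range \cite{YMA2}.

Over a noisy BC, caches can also compensate for poor channels. Timo and Wigger \cite{TW}, and Saeedi Bidokhti, Wigger and Timo \cite{STW}, gave caches to the weak receivers of an erasure BC. Using the joint encoding of \cite{Tuncel}, they piggybacked data for the strong receivers on multicast messages whose weak recipients have cached that data. Amiri and G\"und\"uz \cite{AG} applied piggybacking successively to several subfiles, and allowed arbitrary erasure probabilities. Their \emph{successive cache-channel coding} (SCC) scheme is, to our knowledge, the best one known for this network. General degraded BCs and unequal caches are treated in \cite{SWY}. The bounds in these works meet only in special cases, such as a single weak receiver with a small cache.

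In piggyback coding, \emph{all} recipients of a multicast message must know the piggybacked data. We remove this requirement. A strong receiver first decodes the multicast message from a short transmission. Further parity packets of that message are then added to the packets of the strong receiver, and each weak receiver uses those sums that it can resolve. We call this \emph{overlay cache-channel coding} (OCC). Our main result is that OCC is optimal under uncoded placement whenever the weak receivers have equal erasure probabilities. The converse combines Shearer's inequality with the concavity of the output entropy in the erasure probability. We also bound the gain of coded placement, adapting a technique developed for exact-repair regenerating codes by Prakash and Krishnan \cite{PK} and Tian \cite{Tian}.

Section \ref{sec:model} gives the model. Section \ref{sec:results} states the results and compares them with SCC. The scheme is presented in Section \ref{sec:scheme}, and the converses in Sections \ref{sec:uncoded} and \ref{sec:coded}. Section \ref{sec:conc} lists what remains open.

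\textit{Notations:} We write $[i:j]=\{i,\dots,j\}$, $[j]=[1:j]$ and $z^+=\max\{z,0\}$. Bitwise XOR is denoted by $\oplus$, with shorter strings padded by zeros. The rounding of lengths to integers is ignored.

\section{System Model and Preliminaries}\label{sec:model}
The model is that of \cite{AG}. The library consists of independent files $W_1,\dots,W_N$, each of $nR$ uniform bits, and there are $K\le N$ receivers. The server sends $n$ packets $X_1,\dots,X_n$ of $F$ bits each. At receiver $k$, the packets are erased independently with probability $\delta_k$, so its channel has capacity $c_k=(1-\delta_k)F$. Receivers $1,\dots,L$ are \emph{weak}, and the $K_s=K-L$ receivers in $\Ks=[L+1:K]$ are \emph{strong}, with
\[
0<c_1\le\dots\le c_L<c_{L+1}\le\dots\le c_K .
\]
We assume $K_s\ge1$ unless stated otherwise. The index $l$ always ranges over $\Ks$.

Weak receiver $k$ stores a function $Z_k$ of the library, of at most $nM$ bits. A demand vector $\mathbf d\in[N]^K$ is then revealed to everyone, and the server chooses its packets as a function of $\mathbf d$ and the library. Receiver $k$ estimates $W_{d_k}$ from its channel output and, if it is weak, from $Z_k$.

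\begin{definition}
A pair $(M,R)$ is \emph{achievable} if there are codes with $n\to\infty$ whose error probability, maximized over $\mathbf d$, tends to zero. The \emph{capacity} $C(M)$ is the supremum of the rates $R$ for which $(M,R)$ is achievable.
\end{definition}

\begin{definition}
A placement is \emph{uncoded} if each $Z_k$ is a subset of the library bits. It is \emph{file-wise} if $Z_k=(g_{k,1}(W_1),\dots,g_{k,N}(W_N))$ for arbitrary functions $g_{k,f}$. It is \emph{linear} if each $Z_k$ is a binary linear function of the entire library. The corresponding capacities are $\Cu(M)$, $C_{\rm fw}(M)$ and $C_{\rm lin}(M)$. The delivery is never restricted.
\end{definition}

For the converses, it is convenient to couple the channels. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ uniform on $[0,F]$ and independent of the library, and let $Y(u)$ consist of the packets $X_i$ with $\xi_i\le u$. Then $Y(c_k)$ is distributed as the output of receiver $k$, so this receiver can decode from $Y(u)$ for any $u\ge c_k$. Entropies involving $Y(u)$ are implicitly conditioned on $\xi_1,\dots,\xi_n$. All $o(n)$ and $o(1)$ terms come from Fano's inequality.

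We use three known facts. The first is a form of Han's inequality \cite{Han}.

\begin{prop}\label{prop:concave}
For any function $U$ of the library, $h_U(u)=H(Y(u)\mid U)$ is concave on $[0,F]$, with $h_U(0)=0$ and $h_U'(0)\le n$.
\end{prop}

Indeed, $h_U(u)$ is the mean of the submodular function $S\mapsto H(X_S\mid U)$ on a random set $S$ of density $u/F$. Thus $h_U''$ is a nonnegative combination of second differences of this function, and $h_U'(0)=\sum_iH(X_i\mid U)/F$.

\begin{prop}[Shearer \cite{CGFS}]\label{prop:shearer}
Let $B_1,\dots,B_L$ be subcollections of a finite collection $B$ of discrete random variables, such that each member of $B$ lies in exactly $m$ of them. Then $\sum_kH(B_k\mid V)\ge mH(B\mid V)$ for any $V$.
\end{prop}

\begin{prop}[\cite{YMA2}]\label{prop:yma}
Consider an error-free link with $L$ users, $N'\ge L^2/2+1$ files, and arbitrary caches of size $\mu$ files. For every integer $s$ with $L/2\le s\le L$, the peak load, measured in files, is at least
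\[
\frac{2L+1-s}{s+1}-\frac{L(L+1)}{s(s+1)}\,\frac{\mu}{N'} .
\]
\end{prop}

For $s<L$ this is the first case of \cite[Theorem 4]{YMA2}, whose condition holds because $\lfloor (N'-1)/(L-s)\rfloor\ge2(L-s)$. For $s=L$ it is the cut-set bound.

\section{Achievable Rate-Memory Pairs and Their Optimality}\label{sec:results}
We begin with the rates achieved by OCC. Below, $T$ ranges over all subsets of $[L]$, and $S$ over the nonempty ones.

\begin{theorem}\label{thm:ach}
For arbitrary erasure probabilities, $\Cu(M)\ge R$ whenever there are nonnegative numbers $x_T$, $v_{S,l}$, $\pi_{S,l}$ and $a_{S,l,T}$ such that
\begin{subequations}\label{eq:ach}
\begin{align}
&\sum_Tx_T=R,\qquad N\sum_{T\ni k}x_T\le M &&\text{for all }k\in[L],\label{eq:a1}\\
&\sum_lv_{S,l}\ge x_{S\setminus\{k\}} &&\text{for all }S\text{ and }k\in S,\label{eq:a2}\\
&c_l\,\pi_{S,l}\ge v_{S,l} &&\text{for all }S,l,\label{eq:a3}\\
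&c_k\Big(\pi_{S,l}+\sum_{T\ni k}a_{S,l,T}\Big)\ge v_{S,l} &&\text{for all }S,l\text{ and }k\in S,\label{eq:a4}\\
&\sum_Sa_{S,l,T}\le x_T/c_l &&\text{for all }l,T,\label{eq:a5}\\
&\sum_{S,l}\pi_{S,l}+\sum_lR/c_l\le1 .\label{eq:a6}
\end{align}
\end{subequations}
\end{theorem}

For equal weak receivers, this region is optimal and reduces to a linear program with $O(K_sL^2)$ variables. For $t\in[0:L]$ and $s\in[L]$, let $e_{t,s}=\min\{1,t/s\}$.

\begin{theorem}\label{thm:main}
Let $c_1=\dots=c_L=c$, let the strong receivers be arbitrary, and put $\kappa_l=1/c-1/c_l$. For every $M\ge0$, $\Cu(M)$ equals the largest $R$ for which there are nonnegative numbers $x_t$ and $a_{l,t,s}$ such that, with $v_s=\frac{L-s+1}{s}\,x_{s-1}$,
\begin{subequations}\label{eq:lp}
\begin{align}
&\sum_tx_t=R,\qquad N\sum_tt\,x_t\le LM,\label{eq:l1}\\
&\sum_sa_{l,t,s}\le\frac{x_t}{c_l}\ \text{ for all }l,t,\qquad
\sum_{l,t}\frac{e_{t,s}\,a_{l,t,s}}{\kappa_l}\le v_s\ \text{ for all }s,\label{eq:l2}\\
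&\sum_s\frac{v_s}{c}+\sum_l\frac{R}{c_l}-\sum_{l,t,s}e_{t,s}\,a_{l,t,s}\le1 .\label{eq:l3}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}
Here $x_t$ is the rate of the part of a file that is cached by exactly $t$ receivers, and $v_s$ is the total rate of the multicast messages with $s$ recipients. The first two sums in \eqref{eq:l3} give the duration of separate cache and channel coding, and the third is the time saved by overlaying. Data cached by $t$ receivers carries a message for $s$ receivers with efficiency $e_{t,s}$. SCC uses only $t=s$.
\end{remark}

The next result bounds the performance of coded placement.

\begin{theorem}\label{thm:coded}
Let the erasure probabilities be arbitrary, $K_s\ge0$ and $s\in[L]$. An achievable pair $(M,R)$ satisfies
\begin{equation}\label{eq:line}
\sum_l\frac R{c_l}+\frac1{c_K}\left(\frac{2L+1-s}{s+1}\,R-\frac{L(L+1)}{s(s+1)}\,\frac M{N'}\right)\le1
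\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] the placement is file-wise, and $N'=N$;
\item[(b)] the placement is linear, and $N'=N-K+1$;
\item[(c)] the placement is arbitrary, $s\ge L/2$, and $N'=N-K_s\ge L^2/2+1$.
\end{enumerate}
\end{theorem}

Case (c) is a consequence of Proposition \ref{prop:yma}, whereas (a) and (b) cover every $s$. To combine the bound with Theorem \ref{thm:ach}, define
\[
R_t=\left(\sum_l\frac1{c_l}+\frac{L-t}{(t+1)c_K}\right)^{-1},\qquad M_t=\frac{tN}{L}R_t,\qquad t\in[0:L].
\]
Let $\Gamma(M)$ interpolate the points $(M_t,R_t)$ linearly, with $\Gamma(M)=R_L$ for $M\ge M_L$.

\begin{corollary}\label{cor}
Let the erasure probabilities be arbitrary. Let $b$ be the number of strong receivers of capacity $c_K$, and put $\theta=c_K/c_1-1$ and $t_0=\lceil L\theta/(\theta+b)\rceil$. For $M\ge M_{t_0}$,
\[
\Cu(M)=C_{\rm fw}(M)=\Gamma(M),\qquad \Gamma(M)\le C_{\rm lin}(M)\le\frac{N}{N-K+1}\,\Gamma(M).
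\]
If also $M\ge M_{\lceil L/2\rceil-1}$ and $N-K_s\ge L^2/2+1$, then
\[
\Gamma(M)\le C(M)\le\frac N{N-K_s}\,\Gamma(M).
\]
\end{corollary}

Thus, above the threshold, the network performs as if every weak receiver had the best channel in the system. The last statement determines the unrestricted capacity in its range as $N\to\infty$ with $M/N$ fixed.

\begin{remark}
For $K_s=0$ and $c_1=\dots=c_K$, the inequalities \eqref{eq:line} with $N'=N$ are the segments of the MAN trade-off. Hence MAN is optimal among all file-wise placements for $N\ge K$. Moreover, no linear placement with cache size $M$ does better than MAN with cache size $MN/(N-K+1)$. Some dependence on $N$ is unavoidable, since coding across files helps for $N=K=2$ \cite{MAN}.
\end{remark}

We now compare with SCC. Table \ref{tab} uses the first numerical setting of \cite{AG}, namely $L=K_s=2$, $N=20$, $F=10$, and erasure probabilities $0.8$ and $0.2$. Solving \eqref{eq:lp} gives
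\[
\Cu(M)=\min\left\{\frac{8+0.8M}{10},\ \frac{8+0.4M}7,\ \frac{8+0.3M}6,\ \frac{8+0.05M}3,\ 4\right\}.
\]
SCC with memory-sharing is strictly below this for all $15<M<50$.

\begin{table}[!h]
\caption{SCC and the capacity under uncoded placement.}\label{tab}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$M$&$0$&$15$&$80/3$&$37.5$&$40$&$50$&$80$\\ \hline\hline
SCC \cite{AG}&$0.8$&$2$&$2.583$&$3.125$&$3.2$&$3.5$&$4$\\ \hline
$\Cu(M)$&$0.8$&$2$&$2.667$&$3.208$&$3.333$&$3.5$&$4$\\ \hline
\end{tabular}
\end{table}

\begin{remark}\label{rem:scc}
The SCC code is covered by Theorem \ref{thm:ach}. Its basic step jointly encodes a message of rate $v$ for a set $S$ with data of rate $y$ for receiver $l$ that is cached throughout $S$. This takes time $\max\{v/\min_{k\in S}c_k,\,(v+y)/c_l\}$. Assigning $y/c_l$ of this time to $a_{S,l,S}$ and the rest to $\pi_{S,l}$ satisfies \eqref{eq:a3} and \eqref{eq:a4}. In particular, when the strong receivers are equal, all pairs of \cite[Theorem 1]{AG} satisfy \eqref{eq:ach}.

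For unequal strong receivers, the formula in the arXiv version of \cite[Theorem 1]{AG} needs a correction. Its derivation adds up $K_s$ decoding conditions, and their sum is necessary but not sufficient. For example, take $L=1$, $N=4$ and $(c_1,c_2,c_3)=(1/10,1/8,1)$. The pair indexed by $(p,q)=(0,1)$ there is $(M,R)=(44/342,\,29/342)$, for which $2R-M/3=65/513>1/8$. However, Theorem \ref{thm:coded}(c), applied to receivers $1$ and $2$, requires $2R-M/3\le1/8$.
\end{remark}

\section{The Overlay Cache-Channel Coding (OCC) Scheme}\label{sec:scheme}
A \emph{parity packet} of a message is a list of $F$ independent, uniformly random binary linear combinations of its bits. A message of $j$ bits is determined by $j+i$ such combinations with probability at least $1-2^{-i}$. Adding codewords so that receivers can cancel them with side information is standard in noisy index coding; see, e.g., \cite{AOJ}. We first illustrate how OCC uses it.

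\begin{exmp}
Let $L=2$, $K_s=1$ and $(c_1,c_2,c_3)=(1,1,2)$. Split each file into halves $W_{f,\{1\}}$ and $W_{f,\{2\}}$ of rate $2/3$, and store $W_{f,\{k\}}$ at receiver $k$. Thus $R=4/3$ and $M=2N/3$. Both weak receivers need $V=W_{d_1,\{2\}}\oplus W_{d_2,\{1\}}$.

The server uses three slots of length $n/3$. The first carries parity packets of $V$. For $k=1,2$, slot $k+1$ carries parity packets of $W_{d_3,\{k\}}$, each added to a fresh parity packet of $V$. Receiver $3$ decodes $V$ from the first slot, removes it from the other two, and decodes its file. Receiver $k$ removes $W_{d_3,\{k\}}$ from slot $k+1$. Together with the first slot, this gives it about $2n/3$ equations on $V$, as required.

Hence $\Cu(2N/3)\ge4/3$, which is optimal by Corollary \ref{cor}. At this cache size, SCC with memory-sharing achieves $11/9$.\qed
\end{exmp}

For the general scheme, fix a solution of \eqref{eq:ach} and a small $\epsilon>0$.

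\subsection{Placement Phase}
Each file $W_f$ is split into pieces $W_{f,T}$ of rate $(1-\epsilon)x_T$, and $W_{f,T}$ is stored at the receivers in $T$. The pieces fit in the caches by \eqref{eq:a1}.

\subsection{Delivery Phase}
For each $S$, the server forms the MAN message $V_S=\bigoplus_{k\in S}W_{d_k,S\setminus\{k\}}$. By \eqref{eq:a2}, it can be split into parts $V_{S,l}$ of rate at most $(1-\epsilon)v_{S,l}$. Transmission has two stages.
\begin{enumerate}
\item For each $(S,l)$, the server sends $n\pi_{S,l}$ parity packets of $V_{S,l}$.
\item For each $(l,T)$, it sends $nx_T/c_l$ parity packets of $W_{d_l,T}$. For each $S$, fresh parity packets of $V_{S,l}$ are added to $na_{S,l,T}$ of these packets. Different sets $S$ use disjoint groups of packets, which is possible by \eqref{eq:a5}.
\end{enumerate}
By \eqref{eq:a6}, at most $n$ packets are sent.

\subsection{Achievable Memory-Rate Pair Analysis (Proof of Theorem \ref{thm:ach})}
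By \eqref{eq:a3}, strong receiver $l$ decodes every $V_{S,l}$ from the first stage. It subtracts these messages from its own slots in the second stage, and then decodes every $W_{d_l,T}$.

Weak receiver $k$ subtracts $W_{d_l,T}$ from slot $(l,T)$ whenever $k\in T$. For $S\ni k$, it therefore observes $n(\pi_{S,l}+\sum_{T\ni k}a_{S,l,T})$ parity packets of $V_{S,l}$ through its channel, and decodes $V_{S,l}$ by \eqref{eq:a4}. From $V_S$ and its cache it obtains $W_{d_k,S\setminus\{k\}}$, and thus its whole file.

In every nontrivial decoding step, the number of equations exceeds the number of unknowns by a positive multiple of $n$, with probability tending to one. Success depends only on the erasures and the coding coefficients. Hence one choice of coefficients works for all demands. Letting $\epsilon\to0$ proves Theorem \ref{thm:ach}.\qed

\subsection{Achievability in Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:spec}
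Take a solution of \eqref{eq:lp}, and put $G_{s,l}=\sum_te_{t,s}a_{l,t,s}$. By \eqref{eq:l2}, there are numbers $v_{s,l}\ge G_{s,l}/\kappa_l$ with $\sum_lv_{s,l}=v_s$. For $|T|=t$ and $|S|=s$, set
\[
x_T=\frac{x_t}{\binom Lt},\qquad v_{S,l}=\frac{v_{s,l}}{\binom Ls},\qquad \pi_{S,l}=\frac{v_{s,l}/c-G_{s,l}}{\binom Ls}.
\]
Divide $a_{l,t,s}$ equally among the pairs $(S,T)$ of these sizes in which one set contains the other. For fixed $S$ and $k\in S$, a fraction $e_{t,s}$ of the sets $T$ paired with $S$ contain $k$. Thus $\sum_{T\ni k}a_{S,l,T}=G_{s,l}/\binom Ls$, and \eqref{eq:a4} holds with equality. Condition \eqref{eq:a3} is equivalent to $G_{s,l}\le\kappa_lv_{s,l}$. Condition \eqref{eq:a2} follows from the definition of $v_s$, and \eqref{eq:a1}, \eqref{eq:a5} and \eqref{eq:a6} follow from \eqref{eq:l1}, \eqref{eq:l2} and \eqref{eq:l3}, respectively.

For the corollary, fix $t\ge t_0$, and let $x_T=x=R_t/\binom Lt$ for $|T|=t$. For each of the $b$ best receivers $l$, each $S$ of size $t+1$, and each $T\subset S$ of size $t$, set
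\[
v_{S,l}=\frac xb,\qquad \pi_{S,l}=\frac{x}{bc_K},\qquad a_{S,l,T}=\frac{\theta x}{tbc_K}.
\]
All other variables are zero. Condition \eqref{eq:a4} holds because $c_k(1+\theta)\ge c_K$. Condition \eqref{eq:a5} reads $(L-t)\theta\le tb$, which holds because $t\ge t_0$. The other conditions hold by construction with $M=M_t$. Since the region \eqref{eq:ach} is convex, $\Cu(M)\ge\Gamma(M)$ for $M\ge M_{t_0}$.

\section{Converse for Uncoded Placement}\label{sec:uncoded}
Our first lemma holds for any placement. It limits what the strong receivers can learn beyond a weaker output.

\begin{lemma}\label{lem:channel}
Fix $\mathbf d$ and $0\le u<c_{L+1}$. Let $U_L$ be a set of library bits, let $D_l$ be a set of bits of $W_{d_l}$, and put $U_l=(U_{l-1},D_l)$. Then
\[
\sum_l\frac{H(D_l\mid Y(u),U_{l-1})}{c_l-u}+\frac{H(Y(c_K)\mid Y(u),U_K)}{c_K-u}\le h_{U_L}'(u)+o(n).
\]
\end{lemma}
\begin{proof}
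For $z>u$ and $j\in[L:K]$, let
\[
\psi_j(z)=\frac{H(Y(z)\mid Y(u),U_j)}{z-u}=\frac{h_{U_j}(z)-h_{U_j}(u)}{z-u}.
\]
By Proposition \ref{prop:concave}, $\psi_j$ is nonincreasing and at most $h'_{U_j}(u)$. By Fano's inequality,
\[
\psi_{l-1}(c_l)-\psi_l(c_l)=\frac{I(D_l;Y(c_l)\mid Y(u),U_{l-1})}{c_l-u}\ge\frac{H(D_l\mid Y(u),U_{l-1})}{c_l-u}-o(n).
\]
Sum over $l$, using $\psi_l(c_l)\ge\psi_l(c_{l+1})$ for $l<K$.
\end{proof}

\subsection{Two Inequalities for the Weak Output}
Assume now that $c_1=\dots=c_L=c$ and that the placement is uncoded. Fix a demand vector with distinct entries, and write $Y=Y(c)$.

The \emph{cover} of a requested bit is the set of weak receivers that cache it or request it. Its \emph{order} is the size of its cover. A bit is \emph{missing} if it is requested by a weak receiver that does not cache it. Let $nw_s$ be the number of missing bits of order $s$, and let $ny_{l,t}$ be the number of bits of $W_{d_l}$ of order $t$.

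For $j\in[L:K]$ and $m\in[-1:L]$, let $\mathcal A_{j,m}$ be the set of requested bits of order at most $m$, excluding the files requested by the strong receivers $L+1,\dots,j$. Define
\[
\Phi_{j,m}=\frac1nH(Y\mid\text{all library bits outside }\mathcal A_{j,m}),
\]
and put $\Delta_{j,m}=\Phi_{j,m}-\Phi_{j,m-1}$ for $m\ge0$. Then $\Phi_{j,-1}=0$, $\Delta_{j,m}\ge0$ and $\Phi_{L,L}\le c$.

\begin{lemma}\label{lem:cover}
If $\lambda_1,\dots,\lambda_L\ge0$ and $\lambda_m/m$ is nonincreasing, then for every $j\in[L:K]$,
\[
\sum_{m=1}^L\lambda_m\Delta_{j,m}\ge\sum_{m=1}^L\lambda_m\frac{w_m}m-o(1).
\]
\end{lemma}
\begin{proof}
Such a sequence is a nonnegative combination, with total weight $\lambda_1$, of the sequences $m\mathbf 1\{m\le s\}$, $s\in[L]$. It therefore suffices to prove
\begin{equation}\label{eq:cover}
\sum_{m=1}^sm\Delta_{j,m}\ge\sum_{m=1}^sw_m-o(1).
\end{equation}
Let $U$ be the bits outside $\mathcal A_{j,s}$. Let $B_m$ be the bits of order $m$ in $\mathcal A_{j,s}$, and let $B_{m,k}$ be those among them whose cover contains $k$.

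The set $(B_{1,k},\dots,B_{s,k})$ consists of the bits of $\mathcal A_{j,s}$ cached at receiver $k$, together with its missing bits of order at most $s$. Given the former, $U$ and $Y$, the latter can be decoded. Hence their number is at most $o(n)$ plus
\[
I(B_{1,k},\dots,B_{s,k};Y\mid U)\le\sum_{m=1}^sI(B_{m,k};Y\mid U,B_{m+1},\dots,B_s).
\]
This inequality follows from the chain rule, since conditioning on further independent bits can only increase each term.

Each bit of $B_m$ lies in exactly $m$ of the sets $B_{m,k}$, so $\sum_kH(B_{m,k})=mH(B_m)$. Proposition \ref{prop:shearer} now gives
\[
\sum_kI(B_{m,k};Y\mid U,B_{m+1},\dots,B_s)\le m\,I(B_m;Y\mid U,B_{m+1},\dots,B_s)=nm\Delta_{j,m}.
\]
Summing over $m$ proves \eqref{eq:cover}.
\end{proof}

Constant weights recover the bound of \cite{WTP,YMAexact}. For the noisy channel, we need increasing weights as well.

\begin{lemma}\label{lem:save}
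For any integers $-1\le m_{L+1}\le\dots\le m_K\le L$,
\[
\sum_l\frac1{\kappa_l}\sum_{t=0}^{m_l}\left(\frac{y_{l,t}}{c_l}-\frac{\Delta_{l-1,t}-\Delta_{l,t}}c\right)\le\sum_{t=0}^{m_K}\Delta_{K,t}+o(1).
\]
\end{lemma}
\begin{proof}
Let $D_l$ be the bits of $W_{d_l}$ of order at most $m_l$. Let $U_L$ be all library bits other than those in $\mathcal A_{K,m_K}$ and in the sets $D_l$. With $U_l$ as in Lemma \ref{lem:channel}, put $I_l=I(D_l;Y\mid U_{l-1})$. Then
\[
H(D_l\mid Y,U_{l-1})=|D_l|-I_l,\qquad h_{U_L}(c)=\sum_lI_l+n\Phi_{K,m_K}.
\]
Apply Lemma \ref{lem:channel} with $u=c$. Drop its second term, and use $h'_{U_L}(c)\le h_{U_L}(c)/c$. After multiplying by $c$ and rearranging, we obtain
\[
\sum_l\frac1{\kappa_l}\left(\frac{|D_l|}{c_l}-\frac{I_l}c\right)\le n\Phi_{K,m_K}+o(n).
\]
Since the $m_l$ are nondecreasing, every bit of $U_{l-1}$ lies outside $\mathcal A_{l-1,m_l}$. Conditioning on all the bits outside this set can only increase $I_l$. As $\mathcal A_{l-1,m_l}\setminus D_l=\mathcal A_{l,m_l}$, this gives $I_l\le n(\Phi_{l-1,m_l}-\Phi_{l,m_l})$, and the lemma follows.
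\end{proof}

\subsection{Matching the Scheme (Proof of Theorem \ref{thm:main})}
Let $nNx_t$ be the number of library bits cached by exactly $t$ receivers. These numbers satisfy \eqref{eq:l1}. Let $\tau$ be the minimum of the left side of \eqref{eq:l3} over all $a\ge0$ satisfying \eqref{eq:l2}. It suffices to show that $\tau\le1+o(1)$, because dividing $x$ and the minimizing $a$ by $\max\{1,\tau\}$ then gives a solution of \eqref{eq:lp}.

\emph{Step 1: the dual program.} Attach multipliers $\alpha_{l,t}$ and $p_s$ to the two families of constraints in \eqref{eq:l2}. Linear programming duality gives
\begin{equation}\label{eq:dual}
\tau=\max_{p\ge0}\ \sum_s\Big(\frac1c-p_s\Big)v_s+\sum_{l,t}(1-\alpha_{l,t})\frac{x_t}{c_l},
\qquad \alpha_{l,t}=\max_s\Big(1-\frac{p_s}{\kappa_l}\Big)^+e_{t,s}.
\end{equation}
Since $e_{t,s}$ is nonincreasing in $s$, replacing $p_s$ by $\min_{s'\le s}p_{s'}$ leaves $\alpha$ unchanged and does not decrease the objective. We may thus fix a maximizer $p$ that is nonincreasing. Put $q_{l,t}=\kappa_l(1-\alpha_{l,t})$ and $\alpha_{L,t}=0$. We need three properties.
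\begin{enumerate}
\item[(i)] $\alpha_{l,t}\in[0,1]$ is nondecreasing in $t$ and in $l$.
\item[(ii)] $q_{l,t}$ is nonincreasing in $t$ and nondecreasing in $l$, and $q_{K,s}\le p_s$ for $s\in[L]$.
\item[(iii)] $(\alpha_{l,t}-\alpha_{l-1,t})/t$ is nonincreasing in $t\in[L]$.
\end{enumerate}
Property (i) is immediate. Property (ii) follows from $q_{l,t}=\min_s\{\kappa_l-(\kappa_l-p_s)^+e_{t,s}\}$ and $e_{s,s}=1$.

For (iii), the monotonicity of $p$ gives
\[
\beta_{l,t}:=\frac{\alpha_{l,t}}t=\max_{s\ge t}\frac{(1-p_s/\kappa_l)^+}{s},
\]
which is nonincreasing in $t$. This proves (iii) for $l=L+1$. For $l>L+1$, it also settles the step from $t$ to $t+1$ if $\beta_{l-1,t}=\beta_{l-1,t+1}$. Otherwise, $\beta_{l-1,t}=(1-p_t/\kappa_{l-1})/t$. With $\gamma=1/\kappa_{l-1}-1/\kappa_l\ge0$, we then have
\[
\beta_{l,t}-\beta_{l-1,t}\ge\frac{\gamma p_t}t\ge\max_{s>t}\frac{\gamma p_s}s\ge\beta_{l,t+1}-\beta_{l-1,t+1}.
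\]

\emph{Step 2: the strong receivers.} Fix distinct demands. For $\nu\in(0,\kappa_K)$, let $m_l$ be the largest $t$ with $q_{l,t}>\nu$, or $-1$ if there is none. By (ii), Lemma \ref{lem:save} applies to these thresholds, and the set of $\nu$ for which $t\le m_l$ has length $q_{l,t}$. Integrating over $\nu$ yields
\begin{equation}\label{eq:int}
\frac1c\sum_{l,t}(1-\alpha_{l,t})(\Delta_{l-1,t}-\Delta_{l,t})\ge\sum_{l,t}(1-\alpha_{l,t})\frac{y_{l,t}}{c_l}-\sum_tq_{K,t}\Delta_{K,t}-o(1).
\end{equation}

\emph{Step 3: the weak receivers.} For each $t$, telescoping gives
\[
\Delta_{L,t}=\sum_l(1-\alpha_{l,t})(\Delta_{l-1,t}-\Delta_{l,t})+\sum_l(\alpha_{l,t}-\alpha_{l-1,t})\Delta_{l-1,t}+(1-\alpha_{K,t})\Delta_{K,t}.
\]
Sum over $t$, divide by $c$, and use $\sum_t\Delta_{L,t}\le c$ and \eqref{eq:int}. Since $(1-\alpha_{K,t})/c-q_{K,t}=(1-\alpha_{K,t})/c_K$, we get
\[
1\ge\sum_{l,t}(1-\alpha_{l,t})\frac{y_{l,t}}{c_l}+\sum_{l,t}\frac{\alpha_{l,t}-\alpha_{l-1,t}}c\,\Delta_{l-1,t}+\sum_t\frac{1-\alpha_{K,t}}{c_K}\,\Delta_{K,t}-o(1).
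\]
In the last two sums, drop the nonnegative terms with $t=0$. By (i) and (iii), Lemma \ref{lem:cover} applies to the second sum for each $l$, and to the third sum. The resulting total coefficient of $w_s/s$ is
\[
\frac{\alpha_{K,s}}c+\frac{1-\alpha_{K,s}}{c_K}=\frac1c-q_{K,s}\ge\frac1c-p_s .
\]
Therefore,
\begin{equation}\label{eq:final}
\sum_s\Big(\frac1c-p_s\Big)\frac{w_s}s+\sum_{l,t}(1-\alpha_{l,t})\frac{y_{l,t}}{c_l}\le1+o(1).
\end{equation}
The error term is uniform in $p$, because all the weights used are bounded.

Finally, average \eqref{eq:final} over all demand vectors with distinct entries. Each $d_k$ is then uniform on $[N]$, so the mean of $y_{l,t}$ is $x_t$. A bit cached by $s-1$ receivers is absent from $L-s+1$ caches, so the mean of $w_s$ is $(L-s+1)x_{s-1}=sv_s$. By \eqref{eq:dual}, $\tau\le1+o(1)$. Together with Section \ref{sec:spec}, this proves Theorem \ref{thm:main}.\qed

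\section{Converse for Coded Placement}\label{sec:coded}

\subsection{An Entropy Inequality}
The following lemma is modeled on the rank bound for linear exact-repair codes in \cite{PK}. That bound was recently extended to nonlinear codes by Tian \cite{Tian}, using conditional copies, and our proof uses conditional copies as well. The step specific to caching is a shift of positions between rounds, which accounts for the part of its own file that a receiver has stored.

\begin{lemma}\label{lem:copy}
Let $A_1,\dots,A_L$ be i.i.d.\ copies of a finite random variable $A$, and let $P_1,\dots,P_L$ be functions on its alphabet. Suppose that a random variable $O$ satisfies
\[
I(A_1,\dots,A_L;O)\le\rho,\qquad H\big(A_k\mid O,P_k(A_1),\dots,P_k(A_L)\big)\le\eta\quad\text{for all }k.
\]
Then, for every $s\in[L]$,
\[
s(s+1)\rho+(L+1)\sum_kH(P_k(A))\ge s(2L+1-s)H(A)-2sL\eta .
\]
\end{lemma}
\begin{proof}
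Renumber so that $H(P_k(A))$ is nondecreasing in $k$. We construct a sequence of rounds. In each round there are independent pairs $(A_j,U_j)$, $j\in[L]$, with $A_j$ distributed as $A$. The variable $O$ is generated from $(A_1,\dots,A_L)$ by its original conditional law. Put
\[
T_j=(O,U_1,\dots,U_L,A_1,\dots,A_{j-1}).
\]
In the first round, the $U_j$ are constant. In each later round, the $j$th pair has the law that $(A_{j+1},T_{j+1})$ had in the preceding round if $j<L$, and $U_L=A_L$.

For the variables of round $i$, define
\[
E_i=\sum_jH(A_j\mid U_j),\qquad E_i'=\sum_jH(A_j\mid T_j),\qquad \Psi_i=\sum_{k\le j}H(P_k(A_j)\mid U_j).
\]
By the chain rule, $E_i'=H(A_1,\dots,A_L\mid O,U_1,\dots,U_L)\ge E_i-\rho$. Also, $E_1=LH(A)$ and $E_{i+1}=E_i'-H(A_1\mid T_1)\ge E_i'-H(A)$. Thus,
\begin{equation}\label{eq:lower}
E_i'\ge(L+1-i)H(A)-i\rho .
\end{equation}
Next, let $V_k=(P_k(A_j))_{j\ge k}$. Since $T_k$ contains $O$ and $A_1,\dots,A_{k-1}$, we have $H(A_k\mid T_k,V_k)\le\eta$. Hence
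\begin{align*}
H(A_k\mid T_k)&\le\eta+H(V_k\mid T_k)-H(V_k\mid T_k,A_k)\\
&\le\eta+\sum_{j\ge k}H(P_k(A_j)\mid U_j)-\sum_{j>k}H(P_k(A_j)\mid T_j).
\end{align*}
The last sum comes from the chain rule, as $T_j$ determines $T_k$, $A_k$ and $P_k(A_k),\dots,P_k(A_{j-1})$ for $j>k$. By the shift, $\sum_{k<j}H(P_k(A_j)\mid T_j)=\Psi_{i+1}$. Summing over $k$ therefore gives $E_i'\le L\eta+\Psi_i-\Psi_{i+1}$. Consequently,
\[
\sum_{i=1}^sE_i'-sL\eta\le\Psi_1=\sum_k(L+1-k)H(P_k(A))\le\frac{L+1}2\sum_kH(P_k(A)),
\]
where the last step uses the ordering. Inserting \eqref{eq:lower} completes the proof.
\end{proof}

\subsection{Reduction to the Inequality (Proof of Theorem \ref{thm:coded})}
Put $r=c_K(1-\sum_lR/c_l)$. For any demands in which the strong receivers request distinct files,
\begin{equation}\label{eq:r}
H\big(Y(c_K)\mid (W_{d_l})_{l\in\Ks}\big)\le nr+o(n).
\end{equation}
This is Lemma \ref{lem:channel} with $u=0$, $U_L$ empty and $D_l=W_{d_l}$, and it is trivial for $K_s=0$.

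\emph{Cases (a) and (b).} Let $Q=N!/(N-K)!$ be the number of demand vectors with distinct entries. For each ordered tuple $J$ of $K-1$ distinct file indices, let $A[J]$ be an independent library whose files in $J$ are zero and whose other files are uniform. Let $A=(A[J])_J$. There are $Q/(N-K+1)$ tuples, so $H(A)=QnR$.

In case (b), let $P_k(A)=(Z_k(A[J]))_J$. In case (a), let $P_k(A)$ list the values of $g_{k,f}$ on file $f$ of $A[J]$, for all $J$ and $f\notin J$. In the latter case each $f$ occurs $Q/N$ times, and $\sum_fH(g_{k,f}(W_f))=H(Z_k)\le nM$. In both cases, therefore,
\[
H(P_k(A))\le QnM/N'.
\]
Take independent copies $A_1,\dots,A_L$ of $A$. For each $\mathbf d$ with distinct entries, let $\mathbf d_{-k}$ be $\mathbf d$ with its $k$th entry deleted. We assemble a library $\mathbf W^{\mathbf d}$ as follows.
\begin{itemize}
\item In case (a), file $d_k$ is taken from $A_k[\mathbf d_{-k}]$ for each $k\in[L]$. All other files are fresh and uniform.
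\item In case (b), $\mathbf W^{\mathbf d}$ is the XOR of the libraries $A_k[\mathbf d_{-k}]$, $k\in[L]$, and of a library whose files $d_l$, $l\in\Ks$, are fresh and uniform and whose other files are zero.
\end{itemize}
In both cases $\mathbf W^{\mathbf d}$ is uniformly distributed, its file $d_k$ is file $d_k$ of $A_k[\mathbf d_{-k}]$ for $k\in[L]$, and the files requested by the strong receivers are fresh. Moreover, $Z_k(\mathbf W^{\mathbf d})$ is a function of $P_k(A_1),\dots,P_k(A_L)$ and the fresh files. This is where the form of the placement is used.

Run the code on $\mathbf W^{\mathbf d}$ with demands $\mathbf d$ and independent erasures, and let $Y^{\mathbf d}$ be the output $Y(c_K)$. Let $\Omega^{\mathbf d}$ consist of the fresh files and the erasure patterns, and put $O=(Y^{\mathbf d},\Omega^{\mathbf d})_{\mathbf d}$. The variables $\Omega^{\mathbf d}$ are jointly independent of $(A_1,\dots,A_L)$, so \eqref{eq:r} gives
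\[
I(A_1,\dots,A_L;O)\le\sum_{\mathbf d}H(Y^{\mathbf d}\mid\Omega^{\mathbf d})\le Qnr+o(n).
\]
For each $k$, every pair $(J,f)$ with $f\notin J$ equals $(\mathbf d_{-k},d_k)$ for one $\mathbf d$. Thus every nonzero file of $A_k$ is requested by receiver $k$ in some run, and Fano's inequality gives
\[
H\big(A_k\mid O,P_k(A_1),\dots,P_k(A_L)\big)=o(n).
\]
Apply Lemma \ref{lem:copy}, divide by $s(s+1)Qn$, and let $n\to\infty$. The result is
\begin{equation}\label{eq:rline}
r\ge\frac{2L+1-s}{s+1}\,R-\frac{L(L+1)}{s(s+1)}\,\frac M{N'},
\end{equation}
which is \eqref{eq:line}.

\emph{Case (c).} Fix distinct demands for the strong receivers. Let the weak receivers request any of the other $N'=N-K_s$ files, with repetitions allowed. Let $\Omega$ consist of the files of the strong receivers and the erasure patterns, and run the code independently $m$ times.

By \eqref{eq:r}, given the $m$ copies of $\Omega$, the outputs $Y(c_K)$ can be described with $m(nr+o(n))$ bits. By Fano's inequality and Slepian--Wolf coding, a further $m\cdot o(n)$ bits let every weak receiver recover all its $m$ requested files. The error probability of both steps vanishes as $m\to\infty$. Since there are finitely many demand vectors, some fixed value of the copies of $\Omega$ is good for all of them. This yields a scheme for an error-free link with $L$ users, $N'$ files, cache size $M/R$ and load $r/R+o(1)$. Proposition \ref{prop:yma} now gives \eqref{eq:rline}.\qed

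\subsection{Proof of Corollary \ref{cor}}
The lower bounds were proved in Section \ref{sec:spec}, and an uncoded placement is both file-wise and linear. With $N'=N$, \eqref{eq:line} holds with equality at $(M_{s-1},R_{s-1})$ and at $(M_s,R_s)$. For $M\in[M_{s-1},M_s]$, it therefore reads $R\le\Gamma(M)$. For $N'\le N$, it implies $R\le(N/N')\Gamma(M)$. The segments to the right of $M_{\lceil L/2\rceil-1}$ have $s\ge L/2$, so case (c) applies to them. For $M\ge M_L$, \eqref{eq:r} gives $r\ge0$, that is, $R\le R_L$.\qed

\section{Conclusions}\label{sec:conc}
We have determined the capacity of the cache-aided erasure BC under uncoded placement for all cache sizes when the weak receivers are equal, and above an explicit cache size for arbitrary erasure probabilities. In the latter range, file-wise coded placement gives no gain, and the gain of linear placement vanishes for large libraries.

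These results stop short of $C(M)$ in full. For unequal weak receivers and $M<M_{t_0}$, we do not know whether Theorem \ref{thm:ach} is optimal under uncoded placement. We also do not know whether $C(M)-\Cu(M)\to0$ for every fixed $M/N$ as $N\to\infty$. For an error-free link, Theorem \ref{thm:coded} shows that a counterexample would need a placement that is nonlinear and mixes different files.

\begin{thebibliography}{99}
\bibitem{MAN} M. A. Maddah-Ali and U. Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 5, pp. 2856--2867, 2014.
\bibitem{WTP} K. Wan, D. Tuninetti, and P. Piantanida, ``On the optimality of uncoded cache placement,'' arXiv:1511.02256, 2015.
\bibitem{YMAexact} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 2, pp. 1281--1296, 2018.
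\bibitem{YMA2} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' arXiv:1702.04563, 2017.
\bibitem{TW} R. Timo and M. Wigger, ``Joint cache-channel coding over erasure broadcast channels,'' arXiv:1505.01016, 2015.
\bibitem{STW} S. Saeedi Bidokhti, M. Wigger, and R. Timo, ``Noisy broadcast networks with receiver caching,'' arXiv:1605.02317, 2016.
\bibitem{Tuncel} E. Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 4, 2006.
\bibitem{AG} M. Mohammadi Amiri and D. G\"und\"uz, ``Cache-aided content delivery over erasure broadcast channels,'' arXiv:1702.05454, 2017.
\bibitem{SWY} S. Saeedi Bidokhti, M. Wigger, and A. Yener, ``Benefits of cache assignment on degraded broadcast channels,'' arXiv:1702.08044, 2017.
\bibitem{PK} N. Prakash and M. N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983, 2015.
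\bibitem{Tian} C. Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.
\bibitem{Han} T. S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inform. Control}, vol. 36, 1978.
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol. 43, 1986.
\bibitem{AOJ} B. Asadi, L. Ong, and S. J. Johnson, ``On index coding in noisy broadcast channels with receiver message side information,'' arXiv:1401.7404, 2014.
\end{thebibliography}

\end{document}
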